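\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tw}{\Delta_{\mathrm{tw}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\title[The twist-gap problem]{The twist-gap problem for the Deligne exceptional series}
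\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bae, Lee, and Song found numerically in 2017 that the level-one WZW models of
Deligne's exceptional series maximize the twist gap of non-conserved primaries
among all unitary modular invariant spectra of the same central charge.  We
prove this.  For every real $1\leq c<8$ the twist gap is at most $(c+2)/6$, and
equality determines the partition function.  With integer multiplicities,
equality is possible only for $c=1,2,14/5,4,26/5,6,7,38/5$.  Rationality is
not assumed.  The proof rests on an exact sum rule for the large-spin spectrum,
whose kernel solves a fourth-order modular differential equation.  A second
kernel classifies the spectra with twist gap at least $c/8$ for
$c=8,16,24,32,48$.  We also solve H\"ohn's conformal dual packing problem, with
uniqueness, at the central charges of $A_1,A_2,G_2,D_4,F_4,E_6,E_7$.
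\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\HH$ be the upper half-plane, and write $\ee(x)=\e^{2\pi\ii x}$,
$q^x=\ee(x\tau)$, and $\theta=q\,\mathrm d/\mathrm dq$.  The modular group acts
on the right by $(F|T)(\tau)=F(\tau+1)$ and
$(F|_kS)(\tau)=\tau^{-k}F(-1/\tau)$; we omit $k$ when it is zero.  The symbols
$E_2,E_4,\eta,j$ have their usual meanings, and
$(F\otimes G)(\tau,w)=F(\tau)G(w)$.

A \emph{partition function} of central charge $c\geq1$ is a series
\begin{equation}\label{eq:Z}
 Z(\tau,w)=\sum_{h,\bar h}d(h,\bar h)\,
 \ee\bigl((h-\tfrac c{24})\tau+(\bar h-\tfrac c{24})w\bigr),
\end{equation}
indexed by a locally finite subset of $[0,\infty)^2$ and absolutely convergent
on $\HH^2$, with
\begin{equation}\label{eq:axioms}
 d(h,\bar h)\geq0,\qquad d(0,0)=1,\qquad h-\bar h\in\Z,\qquad
 Z(-1/\tau,-1/w)=Z(\tau,w).
\end{equation}
The torus partition function of a compact unitary bosonic conformal field
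theory with $c_L=c_R=c$ is of this form, with $w=-\bar\tau$.  Put
\[
 \ch_0=q^{-c/24}\prod_{k\geq2}(1-q^k)^{-1},\qquad
 \ch_h=q^{h-c/24}\prod_{k\geq1}(1-q^k)^{-1}\quad(h>0),
\]
and expand $Z=\sum n(h,\bar h)\,\ch_h\otimes\ch_{\bar h}$.  For $c>1$ the
number $n(h,\bar h)$ counts Virasoro primaries.  Those with $h\bar h=0$ are the
vacuum and the conserved currents.  The \emph{twist gap} is
\begin{equation}\label{eq:twist-gap}
 \tw(Z):=\inf\{2\min(h,\bar h):\ h>0,\ \bar h>0,\ n(h,\bar h)\neq0\}.
\end{equation}

Bae, Lee, and Song \cite{BLS} posed the problem of maximizing $\tw$ at fixed
$c$, with arbitrary currents allowed, and studied it by semidefinite
programming.  To numerical accuracy, their upper bound is met by the level-one
WZW models of Deligne's exceptional series:
\begin{equation}\label{eq:Deligne}
 \renewcommand{\arraystretch}{1.2}
 \begin{array}{c|cccccccc}
 \mathfrak g&A_1&A_2&G_2&D_4&F_4&E_6&E_7&E_8\\ \hline
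 c&1&2&14/5&4&26/5&6&7&8\\
 \tw&1/2&2/3&4/5&1&6/5&4/3&3/2&2
 \end{array}
\end{equation}
It is also met by a spectrum attached to $E_{7\frac12}$ at $c=38/5$, and by
extremal spectra at $c=16,24,32,48$.  When spin-one currents are forbidden,
three more theories appear on the boundary, at $c=8$, $16$, and $47/2$.  We
prove the exact bound at all of these points except $c=47/2$.

For $1\leq c<8$, let $\chi_0=q^{-c/24}(1+\cdots)$ and
$\chi_1=q^{(c+4)/24}(1+\cdots)$ be the Frobenius solutions of the equation of
Mathur, Mukhi, and Sen \cite{MMS},
\begin{equation}\label{eq:MMS}
 \theta^2\chi-\frac16E_2\,\theta\chi-\frac{c(c+4)}{576}E_4\,\chi=0.
\end{equation}
By Lemma~\ref{lem:Zc} there is a unique constant $N_c$, which is nonzero, such
that
\begin{equation}\label{eq:Zc}
 Z_c:=\chi_0\otimes\chi_0+N_c\,\chi_1\otimes\chi_1
\end{equation}
is invariant under $(\tau,w)\mapsto(-1/\tau,-1/w)$.

\begin{theorem}[The twist gap below central charge $8$]\label{thm:main}
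Let $Z$ be a partition function of central charge $1\leq c<8$.  Then
\begin{equation}\label{eq:main-bound}
 \tw(Z)\leq\frac{c+2}{6},
\end{equation}
with equality if and only if $Z=Z_c$.  If equality holds and the
multiplicities $d(h,\bar h)$ are integers, then
\begin{equation}\label{eq:c-list}
 c\in\{1,\ 2,\ 14/5,\ 4,\ 26/5,\ 6,\ 7,\ 38/5\}.
\end{equation}
\end{theorem}

The first seven models in \eqref{eq:Deligne} attain \eqref{eq:main-bound}.  The
classification in \cite{MMS} starts from the hypothesis that a theory has two
characters and that they satisfy \eqref{eq:MMS}.  Here that hypothesis is a
consequence of one spectral inequality.

For $8\mid c$, let $X_c$ be the extremal character.  It is the linear
combination of the functions $j^{c/24-k}$, $0\leq k\leq\lfloor c/24\rfloor$,
where $j^{1/3}=E_4/\eta^8$, for which
\begin{equation}\label{eq:Xc}
 X_c=\ch_0+A_c\,q^{\lfloor c/24\rfloor+1-c/24}+\cdots.
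\end{equation}
For $c=8,16,24,32,48$ one has $A_c=248$, $496$, $196883$, $139503$,
$42987519$, respectively.  Set
\begin{equation}\label{eq:Uc}
 u:=\frac{\eta(\tau)^c}{\eta(2\tau)^c},\qquad v:=u|S,\qquad
 U_c:=u\otimes u+v\otimes v+(v|T)\otimes(v|T^{-1}).
\end{equation}

\begin{theorem}[The extremal points]\label{thm:peaks}
Let $Z$ be a partition function of central charge $c\in\{8,16,24,32,48\}$.
Then $\tw(Z)\leq2\lfloor c/24\rfloor+2$.  If $\tw(Z)\geq c/8$, then
\begin{equation}\label{eq:peak-family}
 Z=s\,X_c\otimes X_c+(1-s)\,U_c,
\end{equation}
where $1/32\leq s\leq1$ for $c=8,16$, and $s=1$ for $c=24,32,48$.  The twist
gap of \eqref{eq:peak-family} is $2\lfloor c/24\rfloor+2$ if $s=1$, and $c/8$
if $s<1$.  For $c=8,16$, spin-one currents are absent exactly when $s=1/32$.
\end{theorem}

The argument also applies to a single chiral algebra.  H\"ohn \cite{Hoehn}
defined the minimal dual conformal weight $\mu_V^*$ of a vertex operator
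algebra $V$ as the least positive weight of a Virasoro highest weight vector in
an irreducible $V$-module.  His conformal dual packing problem asks for the
largest value of $\mu_V^*$ at a given central charge, and he solved it for
$c=8$ and $c=24$.

\begin{corollary}[Conformal dual packing]\label{cor:VOA}
Let $V$ be a strongly rational vertex operator algebra of central charge
$1\leq c<8$, all of whose irreducible modules other than $V$ have positive
conformal weight.  Then $\mu_V^*\leq(c+2)/12$.  If $V$ is unitary in the sense
of \cite{DL}, equality holds if and only if $V$ is the level-one affine vertex
operator algebra of $A_1$, $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, or $E_7$.
\end{corollary}

There are three steps.  A lightcone limit shows that the $S$-transform of the
generating series of the currents is the Laplace transform of a positive
measure, which inherits the twist gap.  A contour identity then confines this
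measure to two arithmetic progressions; the main point is to find a kernel of
constant sign for that identity.  Finally, a Wronskian inequality identifies
the currents, and positivity recovers the rest of the spectrum from them.

\section{The lightcone limit and the candidate spectra}

Throughout, $x_0:=-c/24$.  Estimates written $O(q^x)$ or $o(q^x)$ refer to
$\operatorname{Im}\tau\to\infty$ and are uniform in each vertical strip.

\subsection{The limiting measure}

Let $\gamma>0$.  We say that a series $f=q^{x_0}(1+m_1q+m_2q^2+\cdots)$,
convergent on $\HH$, \emph{has gap $\gamma$} if the following two conditions
hold.  There is a positive measure $\nu$ on $[x_0,\infty)$ such that
\begin{equation}\label{eq:nu}
 g(\tau):=f(-1/\tau)=\int q^x\dd\nu(x)\qquad(\tau\in\HH),
\end{equation}
with absolute convergence.  Moreover, the part of $g$ with exponents
$x<x_0+\gamma$ equals the corresponding part of $s\,\ch_0$, where
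$s:=\nu(\{x_0\})$.

\begin{lemma}[Chiral reduction]\label{lem:lightcone}
Suppose that $\tw(Z)\geq2\gamma$.  Then the current characters
\[
 f:=\sum_hd(h,0)q^{x_0+h},\qquad \tilde f:=\sum_{\bar h}d(0,\bar h)q^{x_0+\bar h}
\]
both have gap $\gamma$, with the same constant $s$.
\end{lemma}

\begin{proof}
Modular invariance and dominated convergence give
\[
 \e^{2\pi x_0/t}Z(\tau,\ii t)=\e^{2\pi x_0/t}Z(-1/\tau,\ii/t)
 \longrightarrow f(-1/\tau)\qquad(t\to0^+).
\]
By \eqref{eq:Z}, the left side is $\int q^x\dd\nu_t(x)$ for a positive measure
$\nu_t$ on $[x_0,\infty)$.  If Laplace transforms of positive measures on a
half-line have a finite limit at every positive argument, then the limit is the
Laplace transform of a positive measure, to which the measures converge vaguely
\cite[XIII.1, Theorem~2a]{Feller}.  This gives \eqref{eq:nu} on the imaginary
axis, and hence on $\HH$.  In the same way we obtain a measure $\tilde\nu$ for
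$\tilde f$.

Separating the primaries with $h\bar h=0$, we can write
\begin{equation}\label{eq:decomposition}
 Z=\ch_0\otimes\tilde f+(f-\ch_0)\otimes\ch_0
   +(\text{terms with }h\geq\gamma\text{ and }\bar h\geq\gamma).
\end{equation}
Below $x_0+\gamma$, therefore, $\nu_t$ records the coefficients of
\[
 \e^{2\pi x_0/t}\tilde f(\ii t)\cdot\ch_0
 +\e^{2\pi x_0/t}\ch_0(\ii t)\cdot(f-\ch_0).
\]
The first scalar factor is $\int\e^{-2\pi(x-x_0)/t}\dd\tilde\nu(x)$, which
tends to $\tilde\nu(\{x_0\})$.  The second tends to zero, because $c\geq1$ and
$\ch_0(\ii t)\ll\eta(\ii t)^{-1}\ll t^{1/2}\e^{\pi/(12t)}$.  Thus $f$ has gap
$\gamma$ and $\nu(\{x_0\})=\tilde\nu(\{x_0\})$.  The argument for $\tilde f$ is
symmetric.
\end{proof}

\subsection{The nodes}

We treat the following two cases together:
\begin{align*}
 &\text{(I)}&&1\leq c<8,&&\gamma=\delta=(c+2)/12;\\
 &\text{(II)}&&c\in\{8,16,24,32,48\},&&\gamma=c/16,\quad\delta=1/2.
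\end{align*}
Define
\[
 x_1:=x_0+\gamma,\qquad \omega:=x_0+\delta/2,\qquad
 \cN:=(x_0+\Z)\cup(x_0+\delta+\Z).
\]
In case (I), $\omega=1/12$ and $x_1=(c+4)/24$.  In case (II),
$\omega=1/4-c/24$ and $x_1=c/48$.  In both cases,
\begin{equation}\label{eq:parameters}
 0<\delta<1,\qquad x_1\in\cN,\qquad x_1\geq\tfrac16,\qquad \ee(6\omega)=-1.
\end{equation}
The nonnegative trigonometric polynomial
\begin{equation}\label{eq:P}
 P(x):=\sin^2\pi(x-x_0)\,\sin^2\pi(x-x_0-\delta)=\sum_{n=-2}^2p_n\ee(nx)
\end{equation}
vanishes exactly on $\cN$, and each zero is double.  Since
$4P(x)=(\cos\pi\delta-\cos2\pi(x-\omega))^2$,
\begin{equation}\label{eq:pn}
 p_{\pm1}=-\tfrac14\cos(\pi\delta)\,\ee(\mp\omega),\qquad
 p_{\pm2}=\tfrac1{16}\,\ee(\mp2\omega).
\end{equation}
In particular, $p_{\pm1}=0$ in case (II).

Let $\cF$ be the space of series $\sum_{x\in\cN,\,x\geq x_0}a_xq^x$ that
converge on $\HH$.  Every $F\in\cF$ is annihilated by
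$(T-\ee(x_0))(T-\ee(x_0+\delta))$ and satisfies $\sum_np_nF(\tau+n)=0$.

\subsection{The candidate partition functions}

Call a function on $\HH^2$ \emph{invariant} if it is unchanged by
$(\tau,w)\mapsto(\tau+1,w-1)$ and by $(\tau,w)\mapsto(-1/\tau,-1/w)$.  Every
partition function is invariant.

\begin{lemma}\label{lem:Zc}
In case \textup{(I)}, $\chi_0|S=\alpha\chi_0+\beta\chi_1$ with $\beta\neq0$.
There is exactly one $N_c$ for which $Z_c$ is invariant, and $N_c\neq0$.  In
case \textup{(II)}, $X_c\otimes X_c$ and $U_c$ are invariant.
\end{lemma}

\begin{proof}
The operator $\theta^2-\frac16E_2\theta$ is the iterated Serre derivative in
weight zero, so the modular group preserves the solution space of
\eqref{eq:MMS}.  Write $\chi_0|S=\alpha\chi_0+\beta\chi_1$ and
$\chi_1|S=\beta'\chi_0+\alpha'\chi_1$.

Suppose that some $\chi_i$ spans a stable line.  Every character of
$\mathrm{PSL}_2(\Z)$ has order dividing $6$, so $\chi_i^6$ is a polynomial in
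$j$.  This is impossible for $\chi_1$, which vanishes at infinity.  For
$\chi_0$ the degree would be $c/4\in(0,2)$, hence $1$.  But $j$ minus a constant
has a zero of order at most $3$ in $\HH$, and is not a sixth power.  Therefore
$\beta\beta'\neq0$.  Now $S^2=1$ gives $\alpha'=-\alpha$ and
$\alpha^2+\beta\beta'=1$, and substitution shows that $Z_c$ is invariant
exactly for $N_c=\beta/\beta'$.

In case (II), $X_c|S=X_c$ and $X_c|T=\ee(x_0)X_c$.  Also
\begin{equation}\label{eq:uv}
 u=q^{x_0}\prod_{k\geq1}(1-q^{2k-1})^c,\qquad
 v=2^{c/2}q^{x_1}\prod_{k\geq1}(1-q^{k-1/2})^{-c}.
\end{equation}
Thus $v$ is an eigenfunction of $T^2$, and the translation fixes the first term
of $U_c$ and exchanges the other two.  The inversion exchanges the first two
terms.  It fixes the third, because $(ST)^3=1$ gives
$v|T^{\pm1}S=\ee(\mp x_0)\,v|T^{\mp1}$.
\end{proof}

\section{The contour reduction}

By a \emph{kernel} we mean a holomorphic function $\psi$ on $\HH$ such that
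$\psi$ and $\varphi:=\psi|_2S$ have the following properties.
\begin{enumerate}[label=\textup{(K\arabic*)},leftmargin=*]
\item\label{K1} $\psi\in q^{1-\delta-x_0}\C[[q]]$, and $\psi(\ii t)>0$ for all
$t>0$.
\item\label{K2} $\sum_np_n\varphi(\tau-n)=0$.
\item\label{K3} $\varphi=\sum_{y\in\cN\cap[x_0,x_1]}\alpha_yq^{-y}+o(q^{-x_0})$
for some constants $\alpha_y$.
\item\label{K4} If $n\neq0$ and $p_n\neq0$, then $\varphi|_2T^{-n}S$ is
$O(q^{-x_1})$ in case (I) and $O(q^{1/2-x_0})$ in case (II).
\end{enumerate}
Kernels are constructed in Section~\ref{sec:kernel}.

\begin{proposition}[Sum rule]\label{prop:sum-rule}
Let $\psi$ be a kernel, and let $f$ have gap $\gamma$, with measure $\nu$.
Then
\begin{equation}\label{eq:sum-rule}
 \int_0^\infty t^{-2}\psi(\ii/t)\int P(x)\e^{-2\pi xt}\dd\nu(x)\dd t=0.
\end{equation}
Consequently $\nu$ is supported on $\cN$; that is, $f|S\in\cF$.
\end{proposition}

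\begin{proof}
Put $f_*=f-\chi_0$ in case (I) and $f_*=f$ in case (II), and let $g_*=f_*|S$.
Since $\chi_0|S\in\cF$ in case (I), we always have
\begin{equation}\label{eq:fourth-difference}
 \sum_np_ng_*(\tau+n)=\int P(x)q^x\dd\nu(x).
\end{equation}
The gap condition, together with dominated convergence on $(x_1,\infty)$, gives
\begin{equation}\label{eq:gstar}
 g_*=\sum_{x\in\cN\cap[x_0,x_1]}\beta_xq^x+o(q^{x_1}).
\end{equation}
For each $n$ with $p_n\neq0$, consider the holomorphic form
$\Omega_n:=\varphi(\tau-n)g_*(\tau)\dd\tau$.

\emph{Behavior at the cusps.}  Positivity of $\nu$ implies, for
$\operatorname{Im}\tau\leq1$, that
\[
 |g(\tau)|\leq g(\ii\operatorname{Im}\tau)=f(\ii/\operatorname{Im}\tau)
 \ll\e^{-2\pi x_0/\operatorname{Im}\tau}.
\]
If $\tau=n-1/\sigma$ and $\sigma$ tends to infinity in a vertical strip, then
$1/\operatorname{Im}\tau=\operatorname{Im}\sigma+O(1)$.  Hence
$g(n-1/\sigma)\ll\e^{-2\pi x_0\operatorname{Im}\sigma}$.  The same bound holds
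for $g_*$, because every modular transform of $\chi_0$ is a combination of
$\chi_0$ and $\chi_1$.  In local coordinates at the cusps $n$ and $0$,
\begin{align}
 \Omega_n&=\psi(\sigma)\,g_*(n-1/\sigma)\dd\sigma&&(\tau=n-1/\sigma),
 \label{eq:cusp-n}\\
 \Omega_n&=(\psi|_2ST^{-n}S)(\sigma)\,f_*(\sigma)\dd\sigma&&(\tau=-1/\sigma).
 \label{eq:cusp-0}
\end{align}
Both coefficients are $O(\e^{-2\pi(1-\delta)\operatorname{Im}\sigma})$ in
vertical strips.  For \eqref{eq:cusp-n} this follows from \ref{K1}.  For
\eqref{eq:cusp-0} with $n\neq0$ it follows from \ref{K4}, since
$f_*=O(q^{1+x_0})$ in case (I) and $f_*=O(q^{x_0})$ in case (II).  Thus
$\Omega_n$ can be integrated into the cusps $n$ and $0$ along hyperbolic
geodesics, and Cauchy's theorem applies to such paths.  For $Y>0$ we obtain
\begin{align}
 \int_0^{\ii Y}\varphi(\tau)\sum_np_ng_*(\tau+n)\dd\tau
 &=\sum_np_n\int_n^{n+\ii Y}\Omega_n\notag\\
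 &=\sum_{n\neq0}p_n\int_n^0\Omega_n
  +\int_0^{\ii Y}\sum_np_n\Omega_n
  +\sum_np_n\int_{\ii Y}^{n+\ii Y}\Omega_n.
 \label{eq:three-terms}
\end{align}
The middle term is zero by \ref{K2}.

\emph{The semicircles.}  By \eqref{eq:cusp-0},
\[
 I_n:=\int_n^0\Omega_n=\int_{-1/n}^{\ii\infty}(\psi|_2ST^{-n}S)\,f_*\dd\sigma.
\]
We have $\psi|T=\ee(-x_0-\delta)\psi$ and $f_*|T=\ee(x_0)f_*$, and the quotient
of these two eigenvalues is $\ee(-2\omega)$.  In $\mathrm{PSL}_2(\Z)$,
\[
 ST^{-1}S=TST,\qquad STS=T^{-1}ST^{-1},\qquad ST^{-2}S=T(ST^2S)T.
\]
Translating $\sigma$ by one therefore gives $I_2=\ee(-2\omega)I_{-2}$.  In
case (I) it also gives $I_{\pm1}=\ee(\mp2\omega)I$, where
$I=\int_0^{\ii\infty}\varphi f_*\dd\sigma$.  By \eqref{eq:pn} and
$\ee(6\omega)=-1$,
\begin{align*}
 p_2I_2+p_{-2}I_{-2}
 &=\tfrac1{16}\bigl(\ee(-4\omega)+\ee(2\omega)\bigr)I_{-2}=0,\\
 p_1I_1+p_{-1}I_{-1}
 &=-\tfrac14\cos(\pi\delta)\bigl(\ee(-3\omega)+\ee(3\omega)\bigr)I=0.
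\end{align*}
The terms $n=\pm1$ do not occur in case (II).  So the first sum in
\eqref{eq:three-terms} vanishes in both cases.

\emph{The horizontal segments.}  Insert \ref{K3} and \eqref{eq:gstar} into the
last sum in \eqref{eq:three-terms}.  Since $\varphi=O(q^{-x_1})$ and
$g_*=O(q^{x_0})$, the two remainders contribute $o(1)$ as $Y\to\infty$.  A pair
of exponents $x,y\in\cN$ contributes $\alpha_y\beta_x$ times
\[
 \sum_np_n\ee(ny)\int_{\ii Y}^{n+\ii Y}q^{x-y}\dd\tau
 =\begin{dcases}
 \e^{-2\pi(x-y)Y}\,\frac{P(x)-P(y)}{2\pi\ii(x-y)},&x\neq y,\\
 \frac{P'(x)}{2\pi\ii},&x=y.
 \end{dcases}
\]
This is zero, because $P$ and $P'$ vanish on $\cN$.

Thus the left side of \eqref{eq:three-terms} tends to zero.  In view of
\eqref{eq:fourth-difference} and $\varphi(\ii t)=-t^{-2}\psi(\ii/t)$, this is
\eqref{eq:sum-rule}.  As $\psi(\ii/t)>0$ and $P\geq0$, it follows that $P=0$
almost everywhere with respect to $\nu$.
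\end{proof}

\section{Exact construction of the kernels}\label{sec:kernel}

\subsection{A fourth-order modular equation}

Assume case (I), so that $1/4\leq\gamma<5/6$.  Put $a=(1+\gamma)/2$ and
$b=(1-\gamma)/2$, and define
\begin{equation}\label{eq:L}
 Ly:=\theta^4y-(a^2+b^2)\Bigl(E_4\,\theta^2y+(\theta E_4)\,\theta y
 +\frac3{10}(\theta^2E_4)\,y\Bigr)+a^2b^2E_4^2\,y.
\end{equation}
For every holomorphic $y$ and every $M\in\mathrm{SL}_2(\Z)$,
\begin{equation}\label{eq:covariance}
 L(y|_{-3}M)=(Ly)|_5M.
\end{equation}
For the term $\theta^4y$ this is Bol's identity.  The expression in parentheses
is one tenth of the second Rankin--Cohen bracket
\[
 \binom{k+1}2F\,\theta^2y-(k+1)(l+1)\,\theta F\,\theta y
 +\binom{l+1}2(\theta^2F)\,y
\]
with $F=E_4$ and weights $(k,l)=(4,-3)$.  This bracket is covariant of weight
$k+l+4$ \cite{Cohen}; the covariance is a polynomial identity in $k$ and $l$,
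so negative weights are allowed.  The last term of \eqref{eq:L} is plainly
covariant.

In the variable $q$, the only singularity of $Ly=0$ in the unit disc is a
regular singularity at $q=0$.  Its indicial polynomial is
$(r^2-a^2)(r^2-b^2)$.

\subsection{Positivity}

No indicial root lies in $b+\Z_{\geq1}$, since $b+1-a=1-\gamma>0$.  Hence there
is a solution $y=\sum_{n\geq0}y_nq^{b+n}$ with $y_0=1$, convergent on $\HH$.

\begin{lemma}\label{lem:positive}
Every coefficient $y_n$ is nonnegative.
\end{lemma}

\begin{proof}
Expanding the composition below and using $a^2-b^2=\gamma$, we find
\begin{equation}\label{eq:factorization}
 Ly=(\theta^2-a^2E_4)(\theta^2-b^2E_4)y
 -\gamma\,(\theta E_4)\,\theta y-\kappa\,(\theta^2E_4)\,y,
 \qquad\kappa:=\frac{3a^2-7b^2}{10}.
\end{equation}
Here $\kappa>0$, because $a/b\geq5/3$.  Write
$(\theta^2-b^2E_4)y=\sum_{n\geq0}z_nq^{b+n}$, so that $z_0=0$, and write
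$E_4=1+\sum_{k\geq1}e_kq^k$ with $e_k=240\sigma_3(k)>0$.  For $n\geq1$, the
equation $Ly=0$ and the definition of $z_n$ read
\begin{align*}
 \bigl((b+n)^2-a^2\bigr)z_n
 &=\sum_{k=1}^ne_k\Bigl(a^2z_{n-k}
   +\bigl(\gamma k(b+n-k)+\kappa k^2\bigr)y_{n-k}\Bigr),\\
 \bigl((b+n)^2-b^2\bigr)y_n&=z_n+b^2\sum_{k=1}^ne_ky_{n-k}.
\end{align*}
The factors on the left and all coefficients on the right are positive.
Induction gives $z_n\geq0$ and $y_n\geq0$.
\end{proof}

\subsection{The two kernels}

\begin{proposition}[Existence of kernels]\label{prop:kernels}
The function $\psi=\eta^{10}y$ is a kernel in case \textup{(I)}, and
$\psi=\eta(2\tau)^{c+8}/\eta(\tau)^{c+4}$ is a kernel in case \textup{(II)}.
\end{proposition}

\begin{proof}
In case (I), let $\cM=\eta^{10}\ker L$, a four-dimensional space of holomorphic
functions on $\HH$.  As $\eta^{10}$ has weight $5$ with a character,
\eqref{eq:covariance} shows that $\cM$ is stable under the weight-two action.
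Since $x_0=1/12-\gamma/2$ and $x_1=1/12+\gamma/2$, adding $5/12$ to the roots
$-a<-b<b<a$ gives the exponents of $\cM$:
\[
 -x_1<-x_0<1-x_1<1-x_0.
\]
The function $\psi$ is the series solution with exponent
$1-x_1=1-\delta-x_0$, and Lemma~\ref{lem:positive} completes the proof of
\ref{K1}.

By Frobenius theory, $\cM$ has a basis $\psi_0,\psi_1,\phi_0,\phi_1$ with
\[
 \psi_i\in q^{1-x_i}\C[[q]],\qquad
 \phi_i\in q^{-x_i}\C[[q]]+\C\,\tau\psi_i\qquad(i=0,1).
\]
Thus $(T^{-1}-\ee(x_0))^2(T^{-1}-\ee(x_1))^2$ annihilates $\cM$.  By
\eqref{eq:P}, this operator is a nonzero multiple of $T^{-2}\sum_np_nT^{-n}$.
Since $\varphi\in\cM$, we get \ref{K2}.  The same basis shows that every
element of $\cM$ is a combination of $q^{-x_1}$ and $q^{-x_0}$ up to an error
$O(|\tau|\,q^{1-x_1})=o(q^{-x_0})$.  This proves \ref{K3} and \ref{K4}.

In case (II), \ref{K1} follows from the product formula for $\eta$, as the
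leading exponent is $(c+12)/24$.  The transformation law of $\eta$ gives
\[
 \varphi=-2^{-(c+8)/2}\,\frac{\eta(\tau/2)^{c+8}}{\eta(\tau)^{c+4}}
 \in q^{-x_1}\C[[q^{1/2}]].
\]
Every exponent here lies in $-\cN$, which proves \ref{K2} and \ref{K3}.
Finally, $\varphi|T^{\pm2}$ is a multiple of $\varphi$, so
$\varphi|_2T^{\pm2}S$ is a multiple of $\psi$.  This is \ref{K4}.
\end{proof}

\section{Identification of the current character}

We use the following form of the Wronskian argument of \cite{MMS,Mason}.

\begin{lemma}\label{lem:Wronskian}
Let $F\in\cF$ be a nonzero eigenfunction of $T$ with $F|S\in\cF$.  Then the
span $E$ of $F$, $F|S$, and $F|ST$ is stable under the modular group.  If
$k=\dim E$, then the $k$ distinct leading exponents of the nonzero elements of
$E$ have sum at most $k(k-1)/12$.
\end{lemma}

\begin{proof}
The quadratic relation for $T$ on $\cF$ shows that $E$ is stable under
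$T^{\pm1}$.  It is stable under $S$, because $F|STS=F|T^{-1}ST^{-1}$ is a
multiple of $F|ST^{-1}$.  Choose a basis $F_1,\dots,F_k$ with distinct leading
exponents $r_1,\dots,r_k$.  By the Vandermonde formula, the Wronskian
$\det(\theta^{i-1}F_l)$ has leading exponent $\sum r_l$.  It is holomorphic on
$\HH$ and has weight $k(k-1)$ with a character of $\mathrm{PSL}_2(\Z)$.  The
valence formula for its sixth power gives the inequality.
\end{proof}

\begin{proposition}[Chiral rigidity]\label{prop:chiral}
Let $f=q^{x_0}(1+m_1q+\cdots)$ have gap $\gamma$, with constant $s$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item In case \textup{(I)}, $f=\chi_0$.
\item In case \textup{(II)}, $f=sX_c+(1-s)u$ and $s\leq1$.  Moreover,
$m_1=c(32s-1)$ for $c=8,16$, and $m_1=c(s-1)$ for $c=24,32,48$.
\end{enumerate}
\end{proposition}

\begin{proof}
Propositions~\ref{prop:sum-rule} and~\ref{prop:kernels} give $g=f|S\in\cF$.

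(a) Suppose that $F=f-\chi_0$ is nonzero, and apply Lemma~\ref{lem:Wronskian}.
The leading exponent of $F$ is at least $1+x_0$, and the two smallest exponents
available in $\cF$ are $x_0$ and $x_1$.  Since $x_0>-1/3$ and $x_0+x_1=1/6$,
the sum of the leading exponents is at least
\[
 1+x_0>0,\qquad 1+2x_0>\tfrac16,\qquad 1+2x_0+x_1>\tfrac12
\]
for $k=1,2,3$, respectively.  Each case contradicts the lemma.

(b) For our five values of $c$ we have $\lfloor c/24\rfloor+1\geq\gamma$.  So
\eqref{eq:Xc} and the gap condition give $g-sX_c\in q^{x_1}\C[[q^{1/2}]]$.  The
quotient $Q=(f-sX_c)/u$ is holomorphic on $\HH$.  By \eqref{eq:uv}, it lies in
$\C[[q]]$, and $Q|S=(g-sX_c)/v$ lies in $\C[[q^{1/2}]]$.  Hence $Q$ is
invariant under $T$ and $ST^2S$, which generate $\Gamma_0(2)/\{\pm1\}$, and it
is holomorphic at both cusps.  It is therefore constant, and its value at
infinity is $1-s$.

Now $g=sX_c+(1-s)v$.  The coefficients of $v$ at $x_1$ and $x_1+1/2$ are
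positive, and one of these exponents does not occur in $X_c$.  Positivity of
$\nu$ gives $s\leq1$.  The coefficient of $q^{x_0+1}$ in $u$ is $-c$.  In $X_c$
it is $31c$ for $c=8,16$ and zero otherwise.  The formulas for $m_1$ follow.
\end{proof}

The next lemma is known \cite{MMS,KNS}.  We include a short proof which does
not assume that $c$ is rational.

\begin{lemma}\label{lem:integrality}
Let $1\leq c<8$ and $\chi_0=q^{x_0}(1+m_1q+m_2q^2+\cdots)$.  If $m_1$ and $m_2$
are integers, then $c$ belongs to the list \eqref{eq:c-list}.  The
corresponding values of $m_1$ are $3,8,14,28,52,78,133,190$.
\end{lemma}

\begin{proof}
The first two steps of the recursion from \eqref{eq:MMS} give
\[
 m_1=\frac{c(5c+22)}{10-c},\qquad
 2m_2=m_1^2+9m_1+12-\frac{12(m_1+2)(m_1+11)}{22-c}.
\]
Since $m_1>0$, the second formula shows that $c$ is rational.  By the first,
$5c$ is a root of $z^2+(22+m_1)z-50m_1$, and so is an integer.  Put $k=50-5c$.
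Then $10<k\leq45$ and $m_1=(50-k)(72-k)/k$, so $k\mid3600$.  This leaves
\[
 k\in\{12,15,16,18,20,24,25,30,36,40,45\}.
\]
For $k=16,18,25$ we get $m_1=119,96,47$, and the denominator of $2m_2$ is
divisible by $19,13,17$, respectively.  The other eight values give
\eqref{eq:c-list}.
\end{proof}

\section{Completion of the proofs}

It remains to pass from the currents to the whole spectrum.

\begin{lemma}[The currents determine the spectrum]\label{lem:rigidity}
In either case, let $Z$ be a partition function, and let
$Z^0\in\cF\otimes\cF$ be an invariant finite sum of products.  If every term of
$Z-Z^0$ has $h\geq\gamma$ and $\bar h\geq\gamma$, then $Z=Z^0$.
\end{lemma}

\begin{proof}
The difference $W=Z-Z^0$ is invariant, and all its exponents are at least
$x_1>0$.  For fixed $w$, therefore, $W(\ii t,w)=W(\ii/t,-1/w)\to0$ as
$t\to0^+$.  Since $\sum_np_nZ^0(\ii t,\ii+n)=0$, it follows that
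\[
 \sum_{h,\bar h}d(h,\bar h)P(x_0+\bar h)\,
 \e^{-2\pi(x_0+h)t}\,\e^{-2\pi(x_0+\bar h)}
 =\sum_np_nW(\ii t,\ii+n)\longrightarrow0.
\]
All summands on the left are nonnegative, and a nonzero one has a positive
limit.  Hence $d(h,\bar h)>0$ implies $x_0+\bar h\in\cN$, and then
$x_0+h\in\cN$ because the spin is an integer.

The functions $W(\cdot,w)$, $w\in\HH$, thus span a subspace of $\cF$.  It is
stable under $S$ and $T$, and its exponents are at least $x_1\geq1/6$.  If it
is nonzero, the quadratic relation provides an eigenfunction of $T$ in it.
Lemma~\ref{lem:Wronskian} then yields $k\leq3$ distinct exponents, each at
least $1/6$, whose sum is at most $0$, $1/6$, or $1/2$ according as $k=1$, $2$,
or $3$.  This is impossible, so $W=0$.
\end{proof}

We shall verify the hypothesis of this lemma by comparing
\eqref{eq:decomposition} with the identity
\begin{equation}\label{eq:square}
 F\otimes F=\ch_0\otimes F+(F-\ch_0)\otimes\ch_0+(F-\ch_0)\otimes(F-\ch_0).
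\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\tw(Z)\geq2\gamma=(c+2)/6$.  Lemma~\ref{lem:lightcone} and
Proposition~\ref{prop:chiral} give $f=\tilde f=\chi_0$.  The weights in
$\chi_0-\ch_0$ are at least $1>\gamma$, and those in $\chi_1$ are at least
$\gamma$.  By \eqref{eq:decomposition} and \eqref{eq:square},
Lemma~\ref{lem:rigidity} applies with $Z^0=Z_c$.  Thus $Z=Z_c$.

The primaries of $Z_c$ with $h\bar h>0$ have $h,\bar h\geq\gamma$, and
$n(\gamma,\gamma)=N_c\neq0$.  So its twist gap is exactly $2\gamma$.  This
proves \eqref{eq:main-bound} and the statement about equality.  If the
multiplicities are integers, so are the coefficients of $f=\chi_0$, and
Lemma~\ref{lem:integrality} gives \eqref{eq:c-list}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
Since $c/8\leq2\lfloor c/24\rfloor+2$, we may assume that
$\tw(Z)\geq2\gamma=c/8$.  Lemma~\ref{lem:lightcone} and
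Proposition~\ref{prop:chiral} give $f=\tilde f=sX_c+(1-s)u$ with $s\leq1$.  The
number of holomorphic spin-one currents is $m_1=d(1,0)\geq0$.  The formulas for
$m_1$ give the stated ranges of $s$ and the last assertion of the theorem.

Let $Z^0$ be the right side of \eqref{eq:peak-family}.  By \eqref{eq:square},
$Z^0-\ch_0\otimes f-(f-\ch_0)\otimes\ch_0$ equals
\begin{equation}\label{eq:remainder}
 s\,(X_c-\ch_0)^{\otimes2}
 +(1-s)\bigl((u-\ch_0)^{\otimes2}+v\otimes v+(v|T)\otimes(v|T^{-1})\bigr).
\end{equation}
All weights here are at least $\gamma$; for $u-\ch_0$ we use that $s<1$ occurs
only when $\gamma\leq1$.  Lemma~\ref{lem:rigidity} gives $Z=Z^0$, and
\eqref{eq:remainder} is the contribution of the non-conserved primaries.  If
$s=1$, its lowest term has $h=\bar h=\lfloor c/24\rfloor+1$ and coefficient
$A_c^2$.  If $s<1$, its coefficient at $h=\bar h=\gamma$ is at least
$2^{c+1}(1-s)>0$.  This determines the twist gap in each case.
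\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:VOA}]
Let $f$ be the character of $V$.  Under our hypotheses, $f|S$ is a linear
combination, with positive coefficients, of the characters of the irreducible
modules \cite{Zhu}, \cite[Lemma~4.2]{DJX}.  Suppose that
$\mu_V^*\geq\gamma=(c+2)/12$.  Since $\gamma<1$, the series $f$ has gap
$\gamma$, and so $f=\chi_0$.  By Lemma~\ref{lem:Zc}, the exponent $x_1$ occurs
in $f|S$.  Hence some irreducible module has conformal weight $\gamma$, and
$\mu_V^*=\gamma$.  This proves the bound.

Now assume that equality holds and that $V$ is unitary.
Lemma~\ref{lem:integrality} lists the possible pairs $(c,\dim V_1)$.  The Lie
algebra $V_1$ is reductive, and its rank is at most the effective central
charge \cite{DM}, which here is $c$.  The classification of simple Lie algebras
leaves only the following possibilities:
\[
 \renewcommand{\arraystretch}{1.2}
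 \begin{array}{c|cccccccc}
 c&1&2&14/5&4&26/5&6&7&38/5\\ \hline
 V_1&A_1&A_2&G_2&D_4,\ G_2\oplus G_2&F_4&E_6,\ B_6,\ C_6&E_7&\text{none}
 \end{array}
\]
By unitarity, each simple factor generates an integrable affine algebra of
positive integer level, and the total Sugawara central charge is at most $c$
\cite{GKO}.  That central charge increases strictly with the level.  At level
one it equals $28/5$, $13/2$, and $39/4$ for $G_2\oplus G_2$, $B_6$, and $C_6$,
which excludes them.  For the other seven algebras $\mathfrak g$ it equals $c$
at level one, so $V$ contains $L_1(\mathfrak g)$.

Each non-vacuum irreducible module of these $L_1(\mathfrak g)$ has conformal
weight $\gamma$; see, for example, \cite[Table~1]{BLS}.  Thus $L_1(\mathfrak g)$
attains equality, and by the first paragraph its character is $\chi_0$.  As $V$
has the same character, $V=L_1(\mathfrak g)$.
\end{proof}

\section{Scope and relation to previous work}

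The arguments above are exact, and none of them relies on the numerical results
of \cite{BLS}.  Three questions remain outside their reach.  We do not treat
the Baby Monster point $c=47/2$.  We do not prove that $Z_c$ has nonnegative
coefficients for every real $c\in[1,8)$; Theorem~\ref{thm:main} shows that
\eqref{eq:main-bound} is attained exactly when it does.  Finally, Collier, Lin,
Wang, and Yin \cite{CLWY} found numerically that $(c+2)/6$ also bounds the gap
in scaling dimension for $1\leq c\leq4$; see also \cite{FL,FRR}.
Theorem~\ref{thm:main} implies their bound for diagonal theories, where every
weight $h$ occurs in a scalar $(h,h)$, but we do not prove it in general.

The closest exact results known to us use the transformation $S$ alone.
Hartman, Maz\'a\v c, and Rastelli \cite{HMR} solved the spinless gap problem at
$c=4$ and $c=12$.  H\"ohn \cite{Hoehn} proved that $\mu_V^*\leq1$ at $c=8$ and
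$\mu_V^*\leq2$ at $c=24$, and Collier, Maz\'a\v c, and Wang \cite{CMW} obtained
sharp annulus bounds at the same two central charges.  The bare inequalities
at $c=8,24$ in Theorem~\ref{thm:peaks} are the counterparts of those results
under the lightcone limit.  Our sum rule uses $T$ as well, and this is what
permits double zeros on two progressions with a continuously varying offset.

Several of the techniques are borrowed.  The limit in Lemma~\ref{lem:lightcone}
is that of the lightcone modular bootstrap \cite{CLWY,Kusuki,BOSW,PQR}.
Producing double zeros by a squared sine times the Laplace transform of a
modular kernel is Viazovska's idea \cite{Viazovska}.  It was developed further
in \cite{RV,CKMRV}, and a parallel construction for the conformal bootstrap is
due to Maz\'a\v c \cite{Mazac}.  The level-two kernel of case (II) is of the
kind used in those papers.  Modular differential equations and recurrences
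were used to construct such kernels and to prove their positivity in
\cite{FGH,Lee}.  We are not aware of an earlier appearance of the sum rule
\eqref{eq:sum-rule} with the kernel defined by \eqref{eq:L}, or of an earlier
proof of Theorem~\ref{thm:main}, of the classification in
Theorem~\ref{thm:peaks}, or of Corollary~\ref{cor:VOA}.

\section*{Disclosure statement}

This article was written by an AI language model.  No computer algebra or
numerical software was used.

\end{document}
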